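# Elliptic Three-folds in Characteristic $p$: Wild Fibres and Finiteness

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $K$ be the function field of a surface over an algebraically closed field $k$, and let $E$ be an elliptic curve over $K$. The elements of the Weil–Châtelet group $WC(E)=H^1(K,E)$ are the generic fibres of the elliptic three-folds with jacobian $E$. In characteristic zero, Dolgachev and Gross [8] computed the locally trivial part of this group. Gross [12] then used their theory to prove that elliptic Calabi–Yau three-folds with rational base form finitely many families up to birational equivalence. This was strengthened to boundedness in [11] and extended to higher dimensions in [10], again in characteristic zero. In this paper we prove a finiteness theorem in positive characteristic, with no assumption of tameness, flatness or liftability.

Call $E$ *primitive* if its $j$-invariant is non-constant and $E$ is not defined over a subfield of $K$ of transcendence degree one.

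**Theorem 0.1.** *Fix a prime $p\ge5$. Consider all morphisms $f:X\to S$ of normal projective varieties, over algebraically closed fields of characteristic $p$, such that*

*a) $X$ is a three-fold with canonical singularities and $\omega_X\cong\mathcal O_X$;*

*b) $S$ is a rational surface and the generic fibre of $f$ is a smooth curve of genus one;*

*c) either the jacobian of this curve is primitive, or a resolution of $X$ has $\rho=b_2$.*

*Then each $f$ is birational to a geometric fibre of one projective family over a scheme of finite type over $\mathbf F_p$. Each $f$ has a rational multisection of degree bounded in terms of $p$.*

The condition $\rho=b_2$ is the $\ell$-adic form of the Calabi–Yau condition $H^2(\mathcal O)=0$. In characteristic zero the two are equivalent.

The proof in characteristic zero passes from $X$ to its jacobian, which is again Calabi–Yau. It uses the canonical bundle formula to make the base a log terminal pair, and then the boundedness of such pairs [1]. Wild fibres destroy this argument. For example, let $p=11$ and let $Y$ be the K3 surface $y^2=x^3+x+t^{11}-t$, with the automorphism $t\mapsto t+1$ (compare [9]). Let $\mathbf Z/11$ also act by translations on an ordinary elliptic curve $E_1$. Then
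$$(E_1\times Y)/(\mathbf Z/11)\longrightarrow Y/(\mathbf Z/11)$$
satisfies a), b) and c), but its jacobian is uniruled. Canonical bundle formulas in characteristic $p$ are studied in [5]. We use the cone theorem for three-folds in their place.

In §1 we attach a conductor to a torsor at each divisor, and show that twisting by a tame class does not change log discrepancies. In §2 we find a bounded model of $K$ on which the discriminant and the conductor have bounded degree. In §3 we show that it then suffices to bound the order of the torsor.

In §4 we carry out the Ogg–Shafarevich theory. For primitive $E$, we restrict a torsor to the fibres of the $j$-map. There it becomes a congruence between an elliptic curve and a jacobian, and such congruences are bounded. In the other cases we bound the torsor modulo a tame class. In §5 we use the holomorphic three-form to bound that class.

The theorem has three limitations. It is birational, its bounds depend on $p$, and it omits $p=2,3$. We also do not know whether c) is needed.

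We use the following notation.

- $k$: an algebraically closed field of characteristic $p\ge5$.
- $C$: a torsor under $E$, with class $\alpha\in WC(E)$. The *period* is the order of $\alpha$. The index of $C$ divides the square of the period.
- $\omega$: a non-zero regular differential on $E$, or equivalently on any torsor under $E$.
- $\theta=\eta\wedge\omega$, with $\eta$ a non-zero rational two-form of $K$. This is a rational three-form on $K(C)$, simultaneously for all torsors $C$.

A class is *unramified* at a valuation if it vanishes over the strict henselization. A set of varieties or maps is *bounded* if its members are geometric fibres of a family of finite type over $\mathbf F_p$. Normalizations, resolutions [6] and similar constructions can be made at geometric generic points and spread out. By noetherian induction they preserve boundedness.

## §1. The Conductor of a Torsor.

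In this section $O$ is either $k[[\pi]]$ or the ring of a divisorial valuation $v$ of a surface, possibly strictly henselized. We write $K$ for its fraction field and $\pi$ for a uniformizer.

A valuation $w$ of $K(C)$ is *vertical* if it comes from a component of the closed fibre of a normal model over $O$. We put $e_w=w(\pi)$.

Let $\mathcal C$ be the minimal regular model, with closed fibre $F=mG$, where $m$ is the greatest common divisor of the multiplicities. Then $m$ divides the index of $C$. Let $\omega_E$ be the differential of a minimal Weierstrass equation of $E$. Since $\omega_{\mathcal C/O}$ has degree zero on each component of $F$, we can make the following definition.

**Definition 1.1.** The *conductor* $r\in\frac1m\mathbf Z$ is given by $\operatorname{div}(\omega_E)=rF$, with $\omega_E$ viewed as a rational section of $\omega_{\mathcal C/O}$. We write $\nu$ for the order of $\mathcal O_G(G)$, and $\lambda$ for the log canonical threshold of $(\mathcal C,F)$.

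If a line bundle on $G$ has degree zero on all components, its non-zero sections vanish nowhere. Hence $\omega_G$ is trivial, and adjunction gives
$$\nu\mid mr+1.\tag{1}$$

For divisorial $v$ we put
$$b_v=\min_w\frac{\operatorname{ord}_w\theta}{e_w}=v(\eta)+v(\omega/\omega_E)+r,\qquad a_v=\min_w\frac{\operatorname{ord}_w\theta+1}{e_w}=b_v+\lambda ,$$
where $w$ runs over the vertical valuations. The first minimum is attained at every component of $F$. The second is the minimal weight in the sense of [22].

The counting in the next lemma goes back to Raynaud; see [3].

**Lemma 1.2.** *If $O=k[[\pi]]$, then $m$ is the period, and $m=\nu p^\epsilon$ with $0\le\epsilon\le r$.*

Proof. The first statement is in [18, Theorem 6.6]. Let $t$ be the length of the torsion of $H^1(\mathcal C,\mathcal O)$. By [18, §3], the map from $H^1(\mathcal C,\mathcal O)$ to the Lie algebra of the Néron model has cokernel of length $t$. By duality $\pi^{-t}\omega_E$ is regular on $\mathcal C$, so $r\ge t$.

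Put $a=mr$, and let $d_j$ be the order of $\mathcal O(G)$ on $jG$. Then $d_1=\nu$, and $d_j=m$ for $j\gg0$. The sequence
$$0\to\omega_{(j-1)G}\to\omega_{jG}\to\mathcal O_G((a+j)G)\to0$$
shows that $h^1(\mathcal O_{jG})-h^1(\mathcal O_{(j-1)G})$ is $1$ if $d_j\mid a+j$, and $0$ otherwise. Since $h^1(\mathcal O_{nF})=n+t$ for $n\gg0$, we get
$$t=\#\{j\ge1:\ d_j\mid a+j,\ m\nmid a+j\}.$$

The kernel of $\operatorname{Pic}(jG)\to\operatorname{Pic}((j-1)G)$ is connected and killed by $p$. So if $d_j\neq d_{j-1}$, then $d_j=pd_{j-1}$ and $h^1$ increases at $j$. Thus $m=\nu p^\epsilon$, and the first $j=j_i$ with $d_j=\nu p^i$ satisfies $\nu p^i\mid a+j_i$. The $\epsilon$ integers $j_{i+1}-\nu p^i$, for $0\le i<\epsilon$, are therefore distinct members of the set above. Hence $\epsilon\le t$. $\bullet$

Suppose $v$ is given by a curve on a smooth surface. An *arc* will mean a formal curve $\operatorname{Spec}k[[\pi]]$ transversal to it at a general point.

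**Lemma 1.3.** *Let $v$ be divisorial.*

*a) The conductor on an arc is at most $r$. We have $r\ge0$ and $r+1/m\in p^{-\lfloor r\rfloor}\mathbf Z$. In particular, either $r=0$ and $m=1$, or $r\ge1/2$.*

*b) The components of $F$ have multiplicity at most $6m$, and $1/(18m)\le\lambda\le1$.*

Proof. a) Spread $\mathcal C$ out and restrict it to an arc $B$. We get a Gorenstein model on which $\operatorname{div}(\omega_E)=rF$. Normalization and minimal resolution only subtract effective divisors from the canonical divisor. So $0\le r_B\le r$.

On a common resolution, $G$ pulls back to $m_B/m$ times the total transform of $G_B$. Hence $m\mid m_B$ and $\nu_B\mid\nu m_B/m$. Thus $m/\nu$ divides $m_B/\nu_B$, which divides $p^{\lfloor r\rfloor}$. Now use (1).

b) If $F$ is reducible, its intersection matrix gives a generalized Cartan matrix of affine type. The primitive null vector of such a matrix has entries at most $6$.

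Let $G'$ be the reduced union of the components through a closed point $x$, and let $\mu$ be its multiplicity at $x$. Then $\chi(\mathcal O_{G'})=-G'^2/2\ge0$. So the normalization of $G'$ has $\chi\ge\binom\mu2\deg x$. Each of its components has a point over $x$, so also $\chi\le\mu\deg x$. Hence $\mu\le3$ and $\operatorname{mult}_xF\le18m$, which gives the bound on $\lambda$. $\bullet$

Now suppose that $O$ is strictly henselian and $E$ is semistable, with Néron model $\mathcal E$.

If the reduction is multiplicative, Tate's uniformization gives an injection $\chi:WC(E)\to H^1(K,\mathbf Q/\mathbf Z)$. We call the classes of order prime to $p$ *tame*.

If the reduction is good, put $\Theta=\varinjlim_N\operatorname{Hom}(\mu_N,\mathcal E)$. An element $h\in\Theta$ carries the torsor $z^N=\pi$ to a class in $WC(E)$. We call this the *tame* class with *residue* $h$. An $E[N]$-torsor gives zero in $WC(E)$ exactly when it extends over $O$. So a tame class determines its residue, independently of $\pi$. All classes of order prime to $p$ are tame.

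In the ordinary case there is an exact sequence
$$0\to\mu_{p^n}\to\mathcal E[p^n]\to\mathbf Z/p^n\to0.$$
Lifting the $p$-primary part of $\alpha$ and projecting it, we get a well-defined character $\chi(\alpha)$. It vanishes exactly when $\alpha$ is tame.

In all cases the tame classes form a divisible group. These constructions commute with extensions of strictly henselian discrete valuation rings. A tame class which dies in an extension of ramification index $e$ is killed by $e$.

**Lemma 1.4.** *a) Suppose the reduction is multiplicative or ordinary. Let $K_\chi$ be the extension cut out by $\chi(\alpha)$, and let $\delta$ be the valuation of its different, with $\pi$ of valuation one. Then $\delta\le r$, and $p^{\lfloor r\rfloor}\alpha$ is tame.*

*b) Suppose the reduction is supersingular, and either $O=k[[\pi]]$ or $E$ is constant. Then $p^{\lfloor r\rfloor}\alpha$ is tame.*

Proof. a) For any vertical $w$, the curve $C$ has a point over the strict henselization of $K(C)$ at $w$. So that field contains $K_\chi$. Hence $\operatorname{ord}_w\omega_E$ equals $e_w\delta$ plus the order of $\omega_E$ relative to the ring of integers of $K_\chi$. The latter order is non-negative, by Lemmas 1.2 and 1.3 over $K_\chi$. Thus $r\ge\delta$.

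Let $p^n$, with $n\geq 1$, be the $p$-part of the order of $\chi$. Over $k((\pi))$ the last upper ramification break is at least $p^{n-1}$. So
$$\delta\ge(1-1/p)(p^{n-1}+1)\ge n.$$

For divisorial $v$, it remains to find an arc on which $n$ does not drop. Write the subextension of degree $p$ as $y^p-y=g$, with the pole order $s$ of $g$ minimal. If $p\nmid s$, it stays non-trivial on arcs. If $p\mid s$, the leading coefficient of $g$ is not a $p$-th power. Then on an arc with general tangent direction, $g$ has a non-zero term in $\pi^{1-s}$. Since $s-1>s/p$, the extension again stays non-trivial.

b) Over $k[[\pi]]$, the curve $G$ is isogenous to the closed fibre of $\mathcal E$ [18, §8]. So $p\nmid\nu$, and Lemma 1.2 applies.

Now let $E$ be constant. It suffices to show that a class of order $p$ survives on a general arc. Either this class or its image under Frobenius is non-zero and induced from an $\alpha_p$-torsor $z^p=g$. As this torsor does not extend over $O$, the form $dg$ has a pole. The pole persists on a general arc, so the class is non-zero there. $\bullet$

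**Definition 1.5.** A class over a function field is *tame at* a divisorial valuation $v$ if it becomes tame over a tame extension of the strict henselization over which $E$ is semistable.

**Proposition 1.6.** *If $\beta$ is tame at $v$, then $a_v$ is the same for $\alpha$ and for $\alpha+\beta$.*

Proof. A tame extension multiplies $a_v$ by its ramification index. So we may assume that $E$ has ordinary good reduction and that $\beta$ is induced from $\mu_{p^n}\subset\mathcal E$. Then $\alpha$ and $\alpha+\beta$ have the same image in $WC(E/\mu_{p^n})$. Put $E'=E/\mu_p$ and $C'=C/\mu_p$. It is enough to show that $\eta\wedge\omega_E$ on $C$ and $\eta\wedge\omega_{E'}$ on $C'$ have the same $a_v$.

By [18, §8], $\mathcal E$ acts on $\mathcal C$, transitively on the closed fibre. So $G$ is integral and regular, and its valuation $w$ computes $a_v$. The restriction $w'$ of $w$ to $K(C')$ plays the same role for $C'$.

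The action of $\mu_p$ grades the valuation ring $O_w$ and its maximal ideal by $\mathbf Z/p$. Choose a homogeneous element $x$ of non-zero degree which is a unit or a uniformizer, and put $y=x^p$. Then $O_w=O_{w'}[x]$.

On $C$, the form $dx/x$ is a unit multiple of $\omega_E$, since it takes a non-zero constant value on a generator of $\operatorname{Lie}\mu_p$. On $C'$, the form $dy/y$ is the differential attached to the $\mu_p$-torsor $\mathcal E\to\mathcal E'$. This torsor is non-trivial on the closed fibre, so $dy/y$ is a unit multiple of $\omega_{E'}$.

Complete $y$ to a $p$-basis $y,u_1,u_2$ of $O_{w'}$. Then $x,u_1,u_2$ is a $p$-basis of $O_w$. Since $dy=0$ in $K(C)$, there is a single $h\in K(C')$ with
$$\eta\wedge\frac{dy}y=h\,du_1\wedge du_2\wedge\frac{dy}y,\qquad \eta\wedge\frac{dx}x=h\,du_1\wedge du_2\wedge\frac{dx}x.$$
If $x$ is a unit, then $e_w=e_{w'}$ and the two orders agree. If $x$ is a uniformizer, the two values of $a_v$ are $w'(h)/e_{w'}$ and $w(h)/e_w$, which are equal. $\bullet$

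## §2. Bounded Models for the Base.

Let $K$ again be the function field of a surface. On a normal projective model $Z$ of $K$, put
$$P=\sum b_v\Gamma_v,\qquad D=\tfrac1{12}\Delta+\sum r_v\Gamma_v.$$
Here $\Gamma_v$ runs over the curves of $Z$, and $\Delta$ is the minimal discriminant of $E$. Both divisors commute with birational push-forward. We have $D\ge0$ and $P\sim_{\mathbf Q}K_Z+D$.

We use two results on three-dimensional $\mathbf Q$-factorial klt pairs $(X,\Xi)$ in characteristic $p>3$ [13, Theorems 1.2 and 1.4]. First, a relative minimal model exists when $K_X+\Xi$ is relatively pseudo-effective. Second, each negative extremal ray contains a curve of $(K_X+\Xi)$-degree at least $-6$.

Given $g:Z\to V$, the *positive part over $V$* of a divisor is the largest $g$-nef divisor below it. It has degree zero on each component of the difference.

**Proposition 2.1.** *Let $Z$ be smooth. Let $g:Z\to V$ be either birational onto a normal projective surface, or a ruling over $\mathbf P^1$. In the second case assume that all $b_v\ge0$. Let $B\ge0$ be a $\mathbf Q$-divisor whose coefficient at each $\Gamma_v$ is less than $\lambda_v$, and let $Q$ be the positive part of $P+B$ over $V$. Then $P+B-Q$ is contracted by $g$, and $Q+6g^*H$ is nef for every ample Cartier divisor $H$ on $V$.*

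Proof. Choose a smooth projective model $f':X'\to Z$ of $C$ on which the preimage of $B$ has simple normal crossings. Give each divisor $w$ lying over a component $\Gamma_v$ of $B$ the coefficient
$$\max\{0,\ e_w(b_v+B_v)-\operatorname{ord}_w\theta\}<1.$$
This defines a klt boundary $\Xi$. Take a minimal model of $(X',\Xi)$ over $V$. Let $M$ be the pull-back of its divisor $\operatorname{div}\theta+\Xi$ to a common resolution. Then $M$ is nef over $V$, and $M+6H$ is nef by the cone theorem.

Over the generic point of $V$, the divisor $M$ is the pull-back of $P+B$. This is clear if $g$ is birational. If $V=\mathbf P^1$, then on the generic surface $\operatorname{div}\theta+\Xi$ is the sum of the nef divisor $f'^*(P+B)$ and an effective divisor. The latter is exceptional over the relatively minimal elliptic fibration, so the claim follows.

Thus $M$ is vertical and nef over $Z$. Blow up $Z$ and the three-fold so that the fibration becomes equidimensional, with normal total space and smooth base. By Zariski's lemma, $M$ is then pulled back from the base.

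Push this divisor forward to $Z$, and call the result $Q'$. Then $Q'$ is $g$-nef and $Q'+6g^*H$ is nef. Looking at the components of the minimal regular models shows that $Q'\le P+B$, with equality along curves not contracted by $g$. So $Q'\le Q\le P+B$. Hence $Q+6g^*H$ is non-negative on curves not contracted by $g$. It is non-negative on the others by definition. $\bullet$

**Corollary 2.2.** *On any $\mathbf Q$-factorial projective model of $K$, the divisor $P+6H$ is nef for every ample Cartier divisor $H$.*

**Definition 2.3.** A set of torsors has *bounded conductor* if their base fields have smooth projective models $T$, in a bounded family, on which $D$ has bounded degree.

In that case $(T,E)$ is bounded, since the Weierstrass coefficients are sections of powers of a bounded line bundle. By Lemma 1.3, the support of $D$ is bounded too.

The property survives pull-back along bounded generically finite maps $T'\to T$, with $T'$ smooth. Indeed, along curves not contracted to points, the new divisor $D'$ is at most the pull-back of $D$, as in Lemma 1.3. So the nef class $P'+6H'$ has bounded degree against the pull-back of an ample class of $T$. That pull-back is nef and big, so $P'$ and $D'$ have bounded degree.

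**Theorem 2.4.** *The generic fibres of the fibrations satisfying a) and b) of Theorem 0.1 have bounded conductor.*

Proof. Take $\theta$ to generate $\omega_X$. Then all $b_v\ge0$, and $b_v=0$ for the curves of $S$. Let $Z\to S$ be a resolution, and let $A$ be the pull-back of an ample divisor. Then $P\ge0$ and $P\cdot A=0$.

*Step 1: a ruling.* For $t=7$ or $8$, we can run a minimal model program for $P+tK$ among surfaces with Du Val singularities. To see this, take an extremal ray on which $P+tK$ is negative. If it is $K$-negative, contract it as usual. Otherwise it is $P$-negative, so it is spanned by a curve $\Gamma$ with $\Gamma^2<0$.

Suppose $K\cdot\Gamma>0$. Adding to $K$ a large nef Cartier divisor supporting the ray gives an ample Cartier divisor $H$ with $H\cdot\Gamma=K\cdot\Gamma$. Then $(P+6K)\cdot\Gamma\ge0$ by Corollary 2.2, a contradiction. So $K\cdot\Gamma=0$, and $\Gamma$ contracts to a Du Val point.

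Run this program from $Z$ with $t=7$. Since $(P+7K)\cdot A=-7D\cdot A\le0$, it ends either with a Mori fibre space or with $P+7K\equiv0$. In the latter case $P+8K\equiv K$ is not pseudo-effective, and we continue with $t=8$.

If we reach a del Pezzo surface, then $P\cdot(-K)<72$. Its minimal resolution is bounded, and Corollary 2.2 finishes the proof as in the remark above. Otherwise $Z$ has a ruling over $\mathbf P^1$, with fibre $F$, such that
$$0\le d:=P\cdot F<16.$$

Now $D\cdot F=d+2<18$. By Lemma 1.3,
$$d=q-\sum(\Gamma_v\cdot F)/m_v,$$
where the sum is over the horizontal $v$ with $r_v>0$. Here $\sum\Gamma_v\cdot F<36$, and $q$ lies in a finite set depending only on $p$. Sums of boundedly many unit fractions satisfy the ascending chain condition, and each value has only finitely many such representations. So either $d\ge d_0(p)>0$, or else $d=0$ and the horizontal $m_v$ are bounded.

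*Step 2: a nef class.* Let $P_1$ be the positive part of $P$ over $\mathbf P^1$. We construct a nef class $N$ with $N\cdot F=1$ which is orthogonal to the components of $P-P_1$.

If $d>0$, put $N=(P_1+6F)/d$. It is nef by Proposition 2.1. Since $P_1=dN-6F$ is not big, Siu's inequality gives $(dN)^2\le12d$. Thus
$$N^2\le12/d_0,\qquad K_Z\cdot N\le P\cdot N=P_1\cdot N\le12.\tag{2}$$

If $d=0$, then $P$ is vertical with negative definite support, and $P_1=0$. Let $D_h$ be the horizontal part of $D$. Add to it an effective divisor supported on $P$, so as to obtain a divisor $D^\sharp$ orthogonal to the components of $P$. Then $D^\sharp$ is nef over $\mathbf P^1$.

By Lemma 1.3 b), Proposition 2.1 applies to $B=\varepsilon D_h$ for some $\varepsilon=\varepsilon(p)>0$. Let $Q$ be the resulting positive part. The vertical divisor $Q-\varepsilon D^\sharp$ has non-positive coefficients outside the support of $P$, and non-negative degree on each component of $P$. By negative definiteness, $Q\le\varepsilon D^\sharp$.

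It follows that $N=(D^\sharp+cF)/2$ is nef, where $c=6/\varepsilon$. Since $P\cdot N=0$, we have
$$K_Z\cdot N=-D\cdot N\le-D^\sharp\cdot N=c-2N^2.\tag{3}$$

*Step 3: the model.* The $(-1)$-curves in a reducible fibre have total multiplicity at least two, so one of them has $N$-degree at most $1/2$. Contracting such curves successively gives $\pi:Z\to T=\mathbf F_n$, a Hirzebruch surface, with
$$N=\pi^*N_T-\sum\mu_iE_i,\qquad0\le\mu_i\le1/2.$$
Here the $E_i$ are the total transforms of the exceptional curves. As $K_T\cdot N_T=-2-N_T^2$, we get
$$K_Z\cdot N+2+N^2=\sum\mu_i(1-\mu_i)\ge\sum\mu_i^2.$$
By (2) or (3), both $N^2$ and $\sum\mu_i^2$ are bounded. So is their sum $N_T^2$. Since $N_T$ is nef, $n\le N_T^2$. Thus $T$, $N_T$ and $\pi_*P_1$ are numerically bounded.

It remains to bound $\pi_*(P-P_1)\equiv yF$. Let $P_2$ be the positive part of $P$ over $T$, so that $P_1\le P_2\le P$. Write
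$$U=P_2-P_1\equiv yF-\sum c_iE_i.$$
From $N\cdot U=0$ we get $y=\sum c_i\mu_i$. Choose an ample $H$ on $T$ with $H\cdot F=1$. By Proposition 2.1, and because $U\cdot P_1=0$,
$$0\le U\cdot(P_2+6\pi^*H)=-\sum c_i^2+6y.$$
The Cauchy–Schwarz inequality gives $y\le6\sum\mu_i^2$. So $P$, and hence $D$, has bounded degree on $T$. $\bullet$

## §3. Torsors of Bounded Period.

**Proposition 3.1.** *A set of torsors over rational surfaces, with bounded conductor and bounded period, has smooth projective models $\tilde X\to T$ in a bounded family.*

Proof. Let $n$ be the period, and let $\varphi:C\to\operatorname{Pic}^nC\cong E$ be the natural map, of degree $n^2$. Write $K=k(s,t)$, and let $x$ be a Weierstrass coordinate on $E$. Choose a smooth projective model $X_1$ of $C$ on which
$$\psi=(1:s:t:x\circ\varphi):X_1\to\mathbf P^3$$
is a morphism. Put $H=\psi^*\mathcal O(1)$.

The system $|K_{X_1}+5H|$ is birational, by a standard Frobenius argument (compare [16]). Put $\mathcal F=\psi_*\omega_{X_1}$. The trace $\mathrm{Fr}^e_*\mathcal F\to\mathcal F$ is generically surjective. For $e\gg0$, the sheaf $(\mathrm{Fr}^e_*\mathcal F)(4)$ is $0$-regular by Serre vanishing. So the sections of $K_{X_1}+4H$ span $K(C)$ over $k(\mathbf P^3)$, which proves the claim.

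The functions $s$ and $t$ are ratios of sections of this system. By the boundedness of Chow varieties, it suffices to bound the degree of the image.

Put $K'=K(E[3])$, a separable extension of $K$. Choose a bounded smooth model $T'$ of $K'$ which maps to $T$ and to the modular curve of level three. Let $W\to T'$ be the pull-back of the universal Weierstrass model. Its fibres are smooth or nodal. Let $X'$ be the normalization of $W$ in $K'(C)$, with projection $f'$ to $T'$. We claim that on $X'$
$$\operatorname{div}\theta\le f'^*(P'+\Delta').\tag{4}$$

Let $w$ be a divisor of $X'$ over a curve $v$ of $T'$. If the reduction at $v$ is good, then $w$ dominates an elliptic curve. So it lies on the minimal regular model, and $\operatorname{ord}_w\theta=e_wb_v$.

Suppose the reduction is multiplicative. Over $K_\chi$, the curve $C$ becomes a Tate curve, with coordinate $z$, and $\varphi$ becomes $z\mapsto cz^n$. Since $w$ lies over the identity component, it is a monomial valuation in $z$. So the order of $dz/z$ at $w$, relative to $K_\chi$, is less than $e_w$. As in Lemma 1.4,
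$$\operatorname{ord}_w\omega_E/e_w\le\delta+1\le r+1.$$
This proves (4).

Choose a bounded very ample divisor on $W$ having $1,s,t,x$ among its sections, and let $H'$ be its pull-back to $X'$. By (4), the number $(K_{X'}+5H')\cdot H'^2$ is bounded. Sections of $K_{X_1}+5H$ pull back to sections of $K_{X'}+5H'$. If $M$ is their moving part on a blow-up, the Hodge index inequality gives
$$M^3\le(M\cdot H'^2)^3/(H'^3)^2.$$
This bounds the degree of the image. $\bullet$

## §4. Ogg–Shafarevich Theory with Bounded Conductor.

We begin with a uniform bound for congruences.

**Lemma 4.1.** *Let $(B,E_0,A)$ range over a bounded family, where $B$ is a smooth projective curve, $E_0$ is an elliptic curve over $k(B)$ with non-constant $j$, and $A$ is an abelian variety over $k(B)$. Assume both are semistable. Then a fixed integer kills the cokernel of*
$$\operatorname{Hom}(E_0,A)\to\operatorname{Hom}_{k(B)}(E_0[n],A[n])$$
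*for all $n$.*

Proof. By noetherian induction we may shrink the integral parameter scheme, and replace it by generically finite covers. So we may assume that $E_0$ and $A$ are abelian schemes over the complement $U$ of a relatively étale divisor. We may also assume that $E_0$ is ordinary and $A$ has constant $p$-rank on $U$. Let $H$ be the group of homomorphisms at the geometric generic point $\xi$. We may assume that these are all defined over $U$.

For a geometric parameter $s$, let $H_s(n)$ be the target of the map in the lemma. Its elements are the sections over $U_s$ of a finite $U$-scheme. For $p\nmid n$, specialization $H_\xi(n)\to H_s(n)$ is bijective, because the monodromy is tame. For $n$ a power of $p$ it is injective, since a homomorphism is determined by its multiplicative and étale parts.

We claim that
$$\varprojlim H_\xi(\ell^i)=H\otimes\mathbf Z_\ell\tag{5}$$
for every prime $\ell$. The right side is saturated in the left, so it suffices to compare ranks.

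Let $\ell\ne p$, and choose a place of multiplicative reduction of $E_0$. An element $\phi$ of the left side commutes with the local monodromy. So it sends the toric line of $V_\ell E_0$ into the toric part of $V_\ell A$. This restriction determines $\phi$, since $V_\ell E_0$ is irreducible. Over a finitely generated field splitting both tori, the decomposition group acts on both toric parts by the cyclotomic character. Hence $\phi$ is invariant under the arithmetic Galois group. Zarhin's theorem [23], the Tate conjecture for homomorphisms over finitely generated fields, now gives (5).

For $\ell=p$, specialize to a parameter $s$ over $\overline{\mathbf F}_p$. By full faithfulness for overconvergent $F$-isocrystals [15], the rank is at most the dimension of $H^0_{\rm rig}$ on $U_s$ of the isocrystal of homomorphisms. This isocrystal and its $\ell$-adic analogue are pure of weight zero, with the same $L$-function. By duality and Weil II (see [15] for the $p$-adic case), their groups $H^0$ have the same dimension. That dimension is $\operatorname{rank}H$, which proves (5).

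The groups $H_\xi(\ell^i)$ are finite. So by (5) there is an integer $i(\ell)$ such that $H_\xi(\ell^{i(\ell)+1})$ and $H$ have the same image in $H_\xi(\ell)$. For large $\ell$ we may take $i(\ell)=0$, since monodromy invariants then commute with reduction modulo $\ell$ [4, Theorem 1.3]. The same statements hold at every $s$ when $\ell\ne p$. For $\ell=p$ they hold after one more shrinking, because only two finite schemes are involved.

If $\phi\in H_s(\ell^i)$ with $i>i(\ell)$, we can therefore write $\phi=\psi+\phi_1\circ\ell$, with $\psi\in H$ and $\phi_1\in H_s(\ell^{i-1})$. By induction, $\prod_\ell\ell^{i(\ell)}$ kills every cokernel. $\bullet$

For the rest of this section, $\alpha$ ranges over a set of torsors of bounded conductor over rational surfaces. If $j$ is non-constant, the algebraic closure of $k(j)$ in $K$ is a rational field $K_0=k(t)$.

**Theorem 4.2.** *Suppose $j$ is non-constant. If $E$ is primitive, then $\alpha$ has bounded period. Otherwise $E$ comes from a bounded elliptic curve $E_0$ over $K_0$, and a bounded multiple of $\alpha$ comes from $WC(E_0)$.*

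Proof. Choose $E_0$ over $K_0$ with the same $j$-invariant as $E$. Then $E\cong E_0$ over an extension $K_1/K$ of degree at most two. If $E$ is not primitive, we arrange that $K_1=K$. If $E$ is primitive, then $K_1$ is quadratic over $K$, and $K_0$ is algebraically closed in it.

After a finite extension $K_0'$ of $K_0$, the field $K_1\otimes_{K_0}K_0'$ is the function field of a smooth curve $Y$ over $K_0'$ with a rational point. We may assume that $E_0$ and $A=\operatorname{Jac}Y$ are semistable. All these data depend only on $(T,E)$, so they are bounded.

At a closed point $y$ of $Y$, the curve $E_0$ has ordinary good reduction. The conductors $r_y$ are bounded, and they vanish outside a divisor of bounded degree. Where $r_y=0$, the class is tame and $m_y=1$, so it is unramified.

At the remaining points, a bounded multiple of $\alpha$ is tame by Lemma 1.4. If its residue has order $n$, we get an embedding $\mu_n\subset E_0$ over the residue field of $y$. This field has bounded degree over $k(j)$. The irreducibility of the modular and Igusa curves [14] therefore bounds $n$.

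So a bounded multiple of $\alpha$ is unramified on $Y$. For some $n$ it lifts to
$$H^1_{\rm fl}(Y,E_0[n])=H^1_{\rm fl}(K_0',E_0[n])\oplus\operatorname{Hom}(E_0[n],A[n]);$$
see [20, III §4]. The elements of $\operatorname{Hom}(E_0,A)$ give the Kummer classes of maps $Y\to E_0$, and these die in the Weil–Châtelet group. By Lemma 4.1, a bounded multiple $M\alpha$ agrees over $K_0'(Y)$ with a class $\gamma'\in H^1(K_0',E_0)$.

If $E$ is primitive, the involution of $K_1/K$ fixes $\gamma'$ and acts by $-1$ on $\alpha$, viewed as a class of $E_0$. So $2M\alpha$ dies over an extension of bounded degree, and $\alpha$ has bounded period. If $E$ is not primitive, apply corestriction from $K_0'$ to $K_0$. $\bullet$

**Theorem 4.3.** *Suppose that $E$ is not primitive, and that a smooth projective model of $K(C)$ has $\rho=b_2$. After a bounded blow-up of $T$, there is a bounded effective divisor $Z$ on $T$ with the following properties.*

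*a) There is a class $\beta\in WC(E)$ such that $\alpha-\beta$ has bounded period. It is tame at every divisorial valuation, and unramified at the curves of $T$ outside $Z$.*

*b) Let $S$ be a normal projective model of $K$. Suppose that every curve $v$ of $S$ has $v(Z)\le c$, and that some vertical valuation $w$ over $v$ has $e_w\le c$. Then the period of $\alpha$ is bounded in terms of $c$.*

Proof. *Case 1: $j$ is non-constant.* Write $M_0\alpha=\gamma_K$, with $\gamma\in WC(E_0)$ and $M_0$ bounded. Let $J_0\to\mathbf P^1$ be the minimal elliptic surface of $E_0$. The classical Ogg–Shafarevich sequence [7, §5.4] is
$$0\to\operatorname{Br}(J_0)\to WC(E_0)\to\bigoplus_{b\in\mathbf P^1}H^1(\hat K_{0,b},E_0)\to0.$$
Our three-fold dominates $J_0$, so $J_0$ has $\rho=b_2$. Its Picard group is torsion-free. Hence $\operatorname{Br}(J_0)$ is the group of points of a unipotent group of dimension at most $p_g(J_0)$ [2], [19]. In particular it has bounded exponent.

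Make $t$ a morphism on $T$. Let $\Sigma\subset\mathbf P^1$ consist of the places of bad reduction of $E_0$, together with the points whose fibre is non-reduced or shares a component with $D$. Let $Z$ be the sum of the fibres over $\Sigma$. Restriction to arcs shows that $\gamma_b=0$ for $b\notin\Sigma$.

For $b\in\Sigma$, pass to a tame extension of $\hat K_{0,b}$, of degree dividing $12$, over which $E_0$ is semistable. Compose it with the extension given by an arc across a component of the fibre. The result has bounded degree, and $\alpha$ has bounded conductor over it. By Lemma 1.4, a bounded multiple of $\gamma_b$ is tame there.

Corestriction preserves tameness when $E_0$ is semistable downstairs. So a bounded multiple $M_1\gamma_b$ lies in a divisible group of classes which become tame over the tame extension, namely the corestriction of the group of all tame classes.

Choose $\beta\in WC(E_0)$, unramified outside $\Sigma$, with $\beta_b$ in this divisible group and $M_0M_1\beta_b=M_1\gamma_b$ for $b\in\Sigma$. Then $M_1\gamma-M_0M_1\beta$ lies in $\operatorname{Br}(J_0)$. The pull-back of $\beta$ to $K$ proves a).

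For b), note that for each $b\in\Sigma$ some curve $v$ of $S$ lies in the fibre $t=b$. The corresponding $w$ has ramification index at most $c^2$ over $b$, and $\gamma$ dies over $K(C)$. So $M_1\gamma_b$ has bounded order. Hence a bounded multiple of $\gamma$ lies in $\operatorname{Br}(J_0)$.

*Case 2: $j$ is constant.* There is a cyclic extension $K_1/K$, with group $G$ of order $d\le6$, over which $E$ becomes a constant curve $E_1$. Let $Y\to T$ be a bounded smooth $G$-equivariant model of $K_1$, and put $A=(\operatorname{Pic}^0Y)_{\rm red}$.

We first show that *classes of $WC(E)$ unramified at all curves of $Y$ have bounded order.* An $E_1[n]$-torsor lifting such a class extends over $Y$, by purity for finite flat group schemes [21]. So it is given by a homomorphism $\phi:E_1[n]\to\operatorname{Pic}Y$. After multiplication by a bounded integer, $\phi$ lands in $A$.

After a further bounded multiplication, $\phi$ lifts to homomorphisms of $\ell$-divisible groups for all $\ell$. For $\ell=p$ this follows from [17]: a homomorphism of level $i+e$ agrees in level $i$ with a homomorphism of $p$-divisible groups, where $e$ depends only on the heights. Summing over $G$, we make the lifts equivariant.

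Our three-fold dominates $(E_1\times Y)/G$, so $H^2(E_1\times Y,\mathbf Q_\ell)^G$ is spanned by divisors. Thus for $\ell\ne p$, every equivariant homomorphism of $\ell$-divisible groups lies in $\operatorname{Hom}_G(E_1,A)\otimes\mathbf Z_\ell$. The group $G$ has the same characters on Dieudonné modules as on Tate modules. So the rank at $p$ is no greater, and the same conclusion holds for $\ell=p$. Our multiple of $\phi$ is therefore a Kummer class, which proves the assertion.

Let $Z_Y$ be the support of $D$ on $Y$, and choose $Z$ so that its pull-back contains $Z_Y$ and the ramification curve. Put $\Theta=\varinjlim\operatorname{Hom}(\mu_n,E_1)$.

The group scheme $E_1[n]$ is the product of a group of multiplicative type and a unipotent group. The first component of a lift of $\alpha$ is an element $g\in K_1^*\otimes\Theta$. Its residues $v(g)\in\Theta$ do not depend on the lift. If $\alpha$ dies over an extension of $v$ of ramification index $e$, then $e\,v(g)=0$. In particular, $\operatorname{div}g$ is $G$-invariant and supported on $Z_Y$.

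By Lemma 1.4, a bounded multiple $M\alpha$ is tame at every curve of $Y$, with residue $Mv(g)$. Let $\Lambda$ be the lattice of algebraically trivial divisors supported on $Z_Y$. Since $\operatorname{div}g$ vanishes in $NS(Y)\otimes\Theta$, we can enlarge $M$ boundedly so that $M\operatorname{div}g$ comes from an element $x\in\Lambda\otimes\Theta$.

Choose $x'\in\Lambda\otimes\Theta$ with $dMx'=x$. As $A(k)$ is divisible, $x'$ is the divisor of some $g'\in K_1^*\otimes\Theta$. Let $\beta$ be the corestriction to $K$ of the class of $g'$. It is tame everywhere and unramified outside $Z$. The class $dM(\alpha-\beta)$ is unramified on $Y$, so it has bounded order. This proves a).

For b), let $v'$ run over the extensions to $K_1$ of the curves of $S$. Each defines a linear form on $\Lambda$, with bounded coefficients because $v(Z)\le c$. These forms have no common kernel, since a numerically trivial divisor contracted over $S$ is zero. So their common kernel on $\Lambda\otimes\Theta$ has bounded exponent.

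On the other hand, $v'(x)=Mv'(g)$ has order at most $6c$. Hence $x$ has bounded order. So a bounded multiple of $\alpha$ is unramified on $Y$, and $\alpha$ has bounded period. $\bullet$

## §5. The Finiteness Theorem.

*Proof of Theorem 0.1.* Let $\alpha$ be the class of the generic fibre of $f$. It has bounded conductor by Theorem 2.4. By Proposition 3.1 it suffices to bound its period, which also bounds the index. If $E$ is primitive, this is Theorem 4.2.

Otherwise, take $Z$ and $\beta$ as in Theorem 4.3, and put $\alpha_0=\alpha-\beta$. Let $\theta$ generate $\omega_X$. By Proposition 1.6, the classes $\alpha$ and $\alpha_0$ have the same numbers $a_v$. Their conductors therefore differ by less than one along $Z$, and they agree at the other curves of $T$.

So $\alpha_0$ has bounded conductor and bounded period. By Proposition 3.1 it has a bounded smooth model $f_0:X_0\to T$. Let $n_0$ be a bound for its index. Since $X$ is canonical, all $a_v>0$. Hence $\theta$ is a regular three-form on $X_0$ as well.

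Let $v$ be a curve of $S$, and let $w$ be a prime divisor of $X$ dominating it. Then $\operatorname{ord}_w\theta=0$, so $a_v\le1/e_w$. Computing $a_v$ from $\alpha_0$ instead, Lemma 1.3 gives $a_v\ge1/(18n_0)$. Therefore
$$e_w\le18n_0.$$

Next let $w_0$ be a component of the minimal regular model of $\alpha_0$ at $v$. Then $e_{w_0}\le6n_0$, and
$$\operatorname{ord}_{w_0}\theta/e_{w_0}<a_v\le1.$$
As $\theta$ is regular on $X_0$, the log discrepancy of $w_0$ over $X_0$ is at most $\operatorname{ord}_{w_0}\theta+1\le6n_0$. On a smooth variety, the order of a divisor along a valuation is at most the log discrepancy times the greatest multiplicity of the divisor. So
$$v(Z)\le w_0(f_0^*Z)\le6n_0\max_{x\in X_0}\operatorname{mult}_xf_0^*Z,$$
and the right side is bounded. Theorem 4.3 b) now bounds the period of $\alpha$. $\bullet$

**Corollary 5.1.** *The smooth three-folds in Theorem 0.1 have Picard number bounded in terms of $p$.*

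Proof. Let $\tilde X$ be a bounded smooth model of $X$. The form $\theta$ is regular on $\tilde X$, so it has positive order along every divisor exceptional over $\tilde X$. Hence every prime divisor of $X$ appears on $\tilde X$, and $\rho(X)\le\rho(\tilde X)$. $\bullet$
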